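\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{E\thesection.\arabic{equation}}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gEnd}{\underline{End}}
\DeclareMathOperator{\gExt}{\underline{Ext}}
\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CMreg}{CMreg}
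\DeclareMathOperator{\Exreg}{Ex-reg}
\DeclareMathOperator{\extreg}{extreg}
\DeclareMathOperator{\Torreg}{Torreg}
\DeclareMathOperator{\ASreg}{ASreg}
\DeclareMathOperator{\sdeg}{sup.deg}
\DeclareMathOperator{\ideg}{inf.deg}
\DeclareMathOperator{\D}{D}

\begin{document}
\title[The numerical criterion for AS-regular algebras]{A short proof of the numerical criterion for positively graded AS-regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian locally finite $\mathbb{N}$-graded algebra with $A_0$ semisimple. Assuming a balanced dualizing complex and the Auslander-Buchsbaum formula on both sides, Wu and Yi showed that the numerical AS-regularity of $A$ vanishes exactly when $A$ is AS-regular with equal Gorenstein parameters. We give a short proof which uses only minimal resolutions. The vanishing forces the first nonzero Ext-module of a simple module with coefficients in $A$ to split off an indecomposable cokernel, and this makes the resolution stop. No dualizing complex is needed, and the Auslander-Buchsbaum formula is needed only for projective left modules.

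We also give direct proofs of the companion theorem on integral average Gorenstein parameters, and of the equality between CM-regularity and Ex-regularity.
\end{abstract}

\maketitle

\section{Introduction}

Over a standard graded polynomial ring, the Castelnuovo-Mumford regularity of a finitely generated graded module can be read either from its local cohomology or from its minimal free resolution \cite{EG}. Over other algebras the two readings give different invariants, $\CMreg$ and $\Torreg$. J\o rgensen \cite{Jo} bounded each in terms of the other for noetherian connected graded algebras with a balanced dualizing complex. R\"omer \cite{R} proved that their coincidence singles out polynomial rings among commutative standard graded algebras, and Dong and Wu \cite{DW} proved that in J\o rgensen's setting it singles out the Koszul AS-regular algebras. Kirkman, Won and Zhang \cite[Theorem 0.8]{KWZ1} then removed the Koszul condition. They showed that an algebra in this setting is AS-regular if and only if
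$$\ASreg(A):=\CMreg(A)+\Torreg(k)$$
is zero.

Wu and Yi \cite[Theorems 1.16 and 1.17]{WY1} extended this criterion to algebras with $A_0$ semisimple, with $A_0$ in place of $k$. Their proof has three stages. An argument of \cite{KWZ1} shows that the dualizing complex has finite projective dimension, from which $A$ is Cohen-Macaulay. Estimates on the local cohomology of high syzygies then bound the global dimension. Finally, a criterion of Li and Wu, quoted as \cite[Proposition 6.2]{WY1}, supplies the Gorenstein condition. Weighted versions of the criterion are given in \cite{KWZ2} and in the recent paper \cite{WY2}, again for algebras with a balanced dualizing complex.

In this paper the three stages are replaced by one lemma about a minimal projective resolution. Throughout, $\mathbb{N}$-graded algebras are locally finite over a field $k$. The notation is explained in Section 2.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
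Let $A$ be a noetherian $\mathbb{N}$-graded algebra with $A_0$ semisimple, and let $d\in\mathbb{N}$. The following are equivalent.
\begin{itemize}
\item[(1)] $A$ is AS-regular of dimension $d$ with equal Gorenstein parameters.
\item[(2)] $\ASreg(A)=0$, and $\depth Ae=d$ for every primitive idempotent $e\in A_0$.
\end{itemize}
\end{theorem}

The equality $\depth Ae=\depth A$ is the Auslander-Buchsbaum formula for the projective module $Ae$. Thus Theorem \ref{intro-main} gives the main theorem \cite[Theorem 1.17]{WY1} under weaker hypotheses; see Corollary \ref{WY-main}. For connected algebras it shows that \cite[Theorem 0.8]{KWZ1} holds without a dualizing complex.

The idea is as follows. Let $P_\bullet$ be the minimal resolution of a simple module $M$, and put
$$E=\gExt^d_A(M,A)\ \subseteq\ C=\coker(P_{d-1}^*\to P_d^*).$$
The Tor-regularity bounds the degrees of $C$ from below, and the CM-regularity bounds the degrees of $E$ from above. If $\ASreg(A)=0$ the two bounds meet, so $E$ lies in the bottom degree of $C$ and is a direct summand. But $C$ is indecomposable. Hence a nonzero $E$ is simple and equals $C$, which says that $P_{d+1}=0$. Finite global dimension and the Gorenstein condition are obtained together.

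The second form of the criterion allows the indecomposable projectives to be shifted.

\begin{theorem}[Theorem \ref{average}]\label{intro-average}
Let $A$ be a basic, ring-indecomposable, noetherian $\mathbb{N}$-graded algebra with $A_0$ semisimple which satisfies the left Auslander-Buchsbaum formula. The following are equivalent.
\begin{itemize}
\item[(1)] $A$ is AS-regular and its average Gorenstein parameter is an integer.
\item[(2)] There are integers $p_i$ for which $B=\gEnd_A(\bigoplus_i Ae_i(p_i))$ is $\mathbb{N}$-graded, $B_0$ is semisimple and $\ASreg(B)=0$.
\end{itemize}
\end{theorem}

In \cite{WY1} the $p_i$ are obtained by adapting the combinatorial appendix of Iyama, Kimura and Ueyama \cite{IKU}, to whom the idea of equalizing the parameters is due. Here they are given by a formula. In Section 3 we also reprove the identities of \cite[Theorems 1.2--1.4]{WY1}, so that no result of \cite{WY1,WY2,KWZ1,IKU} is used in any proof.

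Several ingredients have earlier sources. For $d\geqslant1$ the module $C$ is the transpose of a syzygy in the sense of Auslander and Bridger \cite{AB}, and its indecomposability is a standard kind of argument in their theory. Detecting regularity from direct summands attached to the resolution of the residue field is a known theme in commutative algebra, due to Dutta \cite{Du}, Martsinkovsky \cite{Ma} and Takahashi \cite{Ta}. What we add is the observation that $\ASreg(A)=0$ produces such a summand for degree reasons.

\section{Preliminaries}

\subsection{Notations}
From now on $A$ is a noetherian $\mathbb{N}$-graded algebra, $J$ is its graded Jacobson radical, and $S=A/J$. If $A_0$ is semisimple, then $J=A_{\geqslant1}$ and $S=A_0$. Modules are graded left modules unless stated otherwise. They form the category $\Gr A$, and the finitely generated ones form $\gr A$. Right modules are $A^o$-modules. We write $M(\ell)_j=M_{\ell+j}$, $(-)^*=\gHom_A(-,A)$ and $\D=\gHom_k(-,k)$.

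Fix orthogonal primitive idempotents $e_1,\dots,e_n\in A_0$ such that the modules $S_i=Se_i$ list the graded simple modules, up to shift and without repetition. The simple right modules are $S_i'=e_iS\cong\D(S_i)$, up to shift. The module $A$ is a finite direct sum of copies of the $Ae_i$. The algebra is \emph{basic} if $\sum_ie_i=1$.

Let $\Gamma_A(M)=\{x\in M\mid A_{\geqslant t}x=0\text{ for }t\gg0\}$. For a complex $X$, let $\sdeg(X)$ and $\ideg(X)$ be the supremum and the infimum of $\{m+j\mid H^m(X)_j\neq0\}$. As in \cite{WY1}, put
\begin{align*}
\CMreg(X)&=\sdeg(R\Gamma_A(X)), & \Exreg(X)&=\sdeg(R\gHom_A(S,X)),\\
\Torreg(X)&=\sdeg(S\,{}^L\!\otimes_AX), & \extreg(X)&=\sdeg(R\gHom_A(X,S)),
\end{align*}
and $\ASreg(A)=\CMreg(A)+\Torreg(S)$. The equation $\ASreg(A)=0$ includes the finiteness of both summands.

The \emph{depth} of $X$ is $\inf\{m\mid\gExt^m_A(S,X)\neq0\}$. The \emph{left Auslander-Buchsbaum formula} is the statement that $\pdim X+\depth X=\depth A$ whenever $0\neq X\in\mathbf{D}^b(\gr A)$ has finite projective dimension. We call $A$ a \emph{CM-algebra of dimension $d$} if $R^m\Gamma_A(A)$ is nonzero exactly for $m=d$.

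\subsection{Minimal resolutions}
We use the following standard facts; see \cite{Ei,MM} for the case of modules.

Each $X\in\mathbf{D}^-(\gr A)$ has a minimal projective resolution $(P^\bullet,\partial)$, unique up to isomorphism. It is bounded above, its terms are finitely generated, and $\partial P^m\subseteq JP^{m+1}$. Minimal resolutions respect finite direct sums. The functor $(-)^*$ is a duality between finitely generated projective left and right modules, and it preserves minimality of complexes. Put
$$G(X)=\{(m,j)\mid (P^m/JP^m)_j\neq0\}.$$
The complexes $S\otimes_AP^\bullet$ and $\gHom_A(P^\bullet,S)$ have zero differential, so
\begin{equation}\label{generators}
\Torreg(X)=\sup_{(m,j)\in G(X)}(m+j),\qquad \extreg(X)=-\inf_{(m,j)\in G(X)}(m+j).
\end{equation}
For the resolution of a module we write $P_m=P^{-m}$. The left and right global dimensions of $A$ both equal $\pdim{}_AS$.

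Each $X\in\mathbf{D}^+(\Gr A)$ has a minimal injective resolution $I^\bullet$, which is bounded below. Its differential vanishes on socles, so $\gExt_A^m(S,X)\cong\soc I^m$.

\subsection{Positively graded AS-regular algebras}

\begin{definition}\label{AS-def}
Following \cite{WY1}, we call $A$ \emph{AS-regular of dimension $d$} if $\gldim A<\infty$ and the following hold.
\begin{itemize}
\item[(1)] $A$ has injective dimension $d$ on each side.
\item[(2)] For $m\neq d$, the functors $\gExt^m_A(-,A)$ and $\gExt^m_{A^o}(-,A)$ vanish on graded simple modules.
\item[(3)] For $m=d$, they give mutually inverse bijections between the isomorphism classes of graded simple left and right modules.
\end{itemize}
\end{definition}

In this case there are a permutation $\sigma$ and integers $\ell_i$, the \emph{Gorenstein parameters}, with
\begin{equation}\label{parameters}
R\gHom_A(S_i,A)\cong S'_{\sigma(i)}(\ell_i)[-d]\qquad(1\leqslant i\leqslant n).
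\end{equation}
Their average is denoted by $\ell^A_{av}$.

In the terminology of Minamoto and Mori \cite{MM}, $A$ is \emph{AS-regular over $A_0$} if $\gldim A=d<\infty$ and $R\gHom_A(A_0,A)\cong{}^1\D(A_0)^\nu(\ell)[-d]$ in the derived category of graded bimodules, for an integer $\ell$ and an algebra automorphism $\nu$ of $A_0$.

\section{Homological regularities}

The first proposition is \cite[Theorem 1.2]{WY1}, which extends \cite[Lemma 5.2]{DW}. The proof is a condensed form of the one in \cite{WY1}.

\begin{proposition}\label{projective}
If $X\in\mathbf{D}^-(\gr A)$, then $\extreg(X)\geqslant-\ideg(X)$. Equality holds when $A_0$ is semisimple.
\end{proposition}

\begin{proof}
The inequality follows from \eqref{generators}, because $H^m(X)$ is a subquotient of $P^m$.

Let $A_0$ be semisimple. We show by descending induction on $m$ that $\ideg(X)\leqslant m+j$ for all $(m,j)\in G(X)$. Take $x\in P^m\setminus JP^m$ of degree $j$. It is not a coboundary, so if $\partial x=0$ we are done. Otherwise $0\neq\partial x\in A_{\geqslant1}P^{m+1}$. Then $(m+1,j')\in G(X)$ for some $j'\leqslant j-1$, and the induction hypothesis applies.
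\end{proof}

\begin{corollary}\label{perfect}
If $A_0$ is semisimple and $X\in\mathbf{D}^b(\gr A)$ has finite projective dimension, then $\Torreg(X)=-\ideg(R\gHom_A(X,A))$.
\end{corollary}

\begin{proof}
The complex $Z=(P^\bullet)^*$ is bounded and minimal, and $G(Z)=-G(X)$. By \eqref{generators} and Proposition \ref{projective} over $A^o$, we get $\Torreg(X)=\extreg(Z)=-\ideg(Z)$.
\end{proof}

The next identity is due to Nguyen \cite{Ngu} in the commutative case. In \cite[Theorem 1.3]{WY1} it is deduced by means of a balanced dualizing complex, for complexes with finitely generated cohomologies. Running the preceding induction on the injective side avoids both assumptions.

\begin{proposition}\label{injective}
If $A_0$ is semisimple and $X\in\mathbf{D}^+(\Gr A)$, then $$\CMreg(X)=\Exreg(X).$$
\end{proposition}

\begin{proof}
Let $(I^\bullet,\partial)$ be the minimal injective resolution of $X$. Given a homogeneous $0\neq y\in\Gamma_A(I^m)$, choose a homogeneous $a\in A$ of largest degree with $ay\neq0$. Then
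\begin{equation}\label{socle}
0\neq ay\in\soc I^m,\quad\text{and}\quad \deg a\geqslant1\text{ unless }y\in\soc I^m.
\end{equation}
Since $R^m\Gamma_A(X)$ is a subquotient of $\Gamma_A(I^m)$, this gives $\CMreg(X)\leqslant\Exreg(X)$.

For the converse we show by induction on $m$ that $m+j\leqslant\CMreg(X)$ whenever $\soc I^m$ has a nonzero element $x$ of degree $j$. This $x$ is a cocycle of $\Gamma_A(I^\bullet)$. If it is not a coboundary there, we are done. Otherwise $x=\partial y$ with $y\in\Gamma_A(I^{m-1})_j$, and $y\notin\soc I^{m-1}$ since $\partial y\neq0$. By \eqref{socle}, $\soc I^{m-1}$ is nonzero in some degree $j'\geqslant j+1$, and the induction hypothesis applies.
\end{proof}

\section{Numerical AS-regularity and the AS-regular property}

In this section $A_0$ is semisimple.

\subsection{Equal Gorenstein parameters}

\begin{lemma}\label{key}
Let $M$ be a graded simple module with minimal projective resolution $P_\bullet$. Suppose that $\gExt^m_A(M,A)=0$ for $m<d$ and that $E=\gExt_A^d(M,A)\neq0$. Suppose also that, for some number $r$,
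\begin{itemize}
\item[(a)] $P_d$ is generated in degrees $\leqslant r$;
\item[(b)] $E$ is zero in degrees $>-r$.
\end{itemize}
Then $\pdim M=d$, and $E$ is a simple right module concentrated in degree $-r$.
\end{lemma}

\begin{proof}
Let $C=\coker(P^*_{d-1}\to P_d^*)$, with $P_{-1}=0$. Then $E$ is the kernel of the induced map $C\to P_{d+1}^*$.

First, \emph{$E$ is a direct summand of $C$}. By (a), $C$ is zero in degrees $<-r$. So $E\subseteq C_{-r}$ by (b). Choose an $A_0$-submodule $W$ with $C_{-r}=E\oplus W$. Then $W\oplus C_{>-r}$ is an $A$-submodule complementary to $E$.

Second, \emph{$C$ is indecomposable}. The vanishing of the lower Ext-modules means that
$$0\to P_0^*\to P_1^*\to\cdots\to P_d^*\to C\to0$$
is a minimal projective resolution. A nontrivial decomposition of $C$ would decompose this resolution. Dualizing back, the complex $P_d\to\cdots\to P_0$ would be the direct sum of two nonzero complexes. Since $P_0$ is indecomposable, one of them, say $U_\bullet$, has $U_0=0$. Let $m\geqslant1$ be least with $U_m\neq0$. Then $U_m$ is a nonzero direct summand of $P_m$ lying in $\ker(P_m\to P_{m-1})\subseteq JP_m$, contrary to Nakayama's lemma.

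Hence $E=C$. This module is indecomposable and concentrated in one degree, so it is simple. The equality $E=C$ also says that $P_d^*\to P_{d+1}^*$ is zero. Therefore $P_{d+1}\to P_d$ is zero, and $\pdim M=d$.
\end{proof}

\begin{theorem}\label{main}
For $d\in\mathbb{N}$, the following are equivalent.
\begin{itemize}
\item[(1)] $A$ is AS-regular of dimension $d$ with equal Gorenstein parameters.
\item[(2)] $\ASreg(A)=0$, and $\depth Ae_j=d$ for $1\leqslant j\leqslant n$.
\end{itemize}
When they hold, $A$ is a CM-algebra of dimension $d$.
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1) Put $c=\Torreg(S)=-\CMreg(A)$, $r=c+d$ and $E_i=\gExt^d_A(S_i,A)$. Since $\depth A=d$, we have $\gExt^m_A(S_i,A)=0$ for $m<d$. By \eqref{generators}, the $d$th term of the minimal resolution of $S_i$ is generated in degrees $\leqslant r$. By Proposition \ref{injective}, $E_i$ is zero in degrees $>-r$. So Lemma \ref{key} applies to every $i$ with $E_i\neq0$. For such $i$, $\pdim S_i=d$ and $E_i$ is simple and concentrated in degree $-r$.

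For each $j$, the equality $\depth Ae_j=d$ gives an $i$ with $E_ie_j=\gExt^d_A(S_i,Ae_j)\neq0$, that is, with $E_i\cong S'_j(r)$. Thus the $n$ modules $E_1,\dots,E_n$ include the $n$ non-isomorphic modules $S'_1(r),\dots,S'_n(r)$. Hence there is a permutation $\sigma$ with
$$E_i\cong S'_{\sigma(i)}(r)\quad\text{and}\quad\pdim S_i=d\qquad\text{for all }i.$$
In particular $\gldim A=d$, and $\gExt^m_A(S_i,A)=0$ for $m\neq d$.

The dual of the minimal resolution of $S_i$ is now a projective resolution of $E_i$. Dualizing again, $\gExt^m_{A^o}(E_i,A)$ is $S_i$ for $m=d$ and zero otherwise. This proves (2) and (3) of Definition \ref{AS-def}. Condition (1) holds because $\gldim A=d$ and the $d$th Ext-modules above are nonzero. All the Gorenstein parameters equal $r$.

(1) $\Rightarrow$ (2) Let $\ell$ be the common parameter. The cohomology of $R\gHom_A(S,A)$ is concentrated in position $d$ and degree $-\ell$. Proposition \ref{injective} gives $\CMreg(A)=d-\ell$, and Corollary \ref{perfect} gives $\Torreg(S)=\ell-d$. So $\ASreg(A)=0$. Multiplying \eqref{parameters} by $e_j$ shows that $\depth Ae_j=d$.

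Finally, if $I^\bullet$ is the minimal injective resolution of $A$, then $\soc I^m\neq0$ exactly for $m=d$. By \eqref{socle} the same holds for $\Gamma_A(I^m)$. So $A$ is a CM-algebra of dimension $d$.
\end{proof}

The following is \cite[Theorem 1.17]{WY1}, without the balanced dualizing complex and the right Auslander-Buchsbaum formula.

\begin{corollary}\label{WY-main}
Suppose that $A$ satisfies the left Auslander-Buchsbaum formula, and let $d=\depth A$. The following are equivalent.
\begin{itemize}
\item[(1)] $A$ is AS-regular of dimension $d$ with equal Gorenstein parameters.
\item[(2)] $A$ is a CM-algebra of dimension $d$ and $\ASreg(A)=0$.
\item[(3)] $\ASreg(A)=0$.
\end{itemize}
For basic $A$, they are also equivalent to
\begin{itemize}
\item[(4)] $A$ is AS-regular over $A_0$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) $\Rightarrow$ (2) is in Theorem \ref{main}, and (2) $\Rightarrow$ (3) is trivial.

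(3) $\Rightarrow$ (1) As $\CMreg(A)$ is finite, $d<\infty$ by Proposition \ref{injective}. The formula gives $\depth Ae_j=d$ for all $j$, so Theorem \ref{main} applies.

(4) $\Rightarrow$ (3) The cohomology of $R\gHom_A(S,A)$ is concentrated in one position and one degree. Apply Proposition \ref{injective} and Corollary \ref{perfect} as above.

(1) $\Rightarrow$ (4) The only cohomology of $R\gHom_A(A_0,A)$ is the bimodule $E=\gExt^d_A(A_0,A)$. Since $A$ is basic, \eqref{parameters} gives $E\cong A_0(\ell)$ as a right module. The left action is therefore given by an algebra endomorphism $\mu$ of $A_0$. Now $A_0$ is the product of the division algebras $e_iA_0$, and $e_iE=\gExt^d_A(S_i,A)\neq0$ for each $i$. So $\mu$ is injective, hence bijective, and $E\cong{}^1(A_0)^\nu(\ell)$ with $\nu=\mu^{-1}$. It remains to recall that $A_0\cong\D(A_0)$ as bimodules, since finite-dimensional semisimple algebras are symmetric \cite[\S16F]{Lam}.
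\end{proof}

\begin{remark}
(1) The Auslander-Buchsbaum formula was used only to get $\depth Ae_j=\depth A$, which is automatic for connected $A$. In general the depth condition cannot be dropped. The algebra $k[x]\times k[x,y]$, with its standard grading, has $\ASreg=0$ but does not satisfy Definition \ref{AS-def} for any $d$.

(2) Fix a real $\xi\leqslant1$ and replace $m+j$ by $\xi m+j$ in the definitions of $\sdeg$ and $\ideg$. The inductions of Section 3 remain valid, and one takes $r=c+\xi d$ in the proof of Theorem \ref{main}. So that theorem also holds for the weighted AS-regularity of \cite{KWZ2,WY2} with weight $(1,\xi)$.
\end{remark}

\subsection{Integral average Gorenstein parameter}
In this subsection $A$ is basic. For $p=(p_i)\in\mathbb{Z}^n$ let $B=\gEnd_A(\bigoplus_iAe_i(p_i))$, with endomorphisms acting on the right. Then $B$ is the ring $A$ with a new grading, in which $e_iA_qe_j$ has degree $q+p_i-p_j$.

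Raising the degrees in $e_iM$ by $p_i$ identifies graded $A$-modules with graded $B$-modules, and there is a similar identification for right modules. It sends $S_i$ to $S_i^B(-p_i)$ and $Ae_j$ to $Be_j(-p_j)$. Hence
$$\gExt^m_B(S^B_i,Be_j)\cong\gExt^m_A(S_i,Ae_j)(p_j-p_i).$$
Suppose that $B$ is $\mathbb{N}$-graded. It follows that $\depth Be_j=\depth Ae_j$, and that $B$ is AS-regular of dimension $d$ if and only if $A$ is. In that case the two algebras have the same permutation $\sigma$, and, as observed in \cite{IKU},
\begin{equation}\label{shift}
\ell_i^B=\ell_i-p_i+p_{\sigma(i)}.
\end{equation}

Call a triple $(i,j,q)$ an \emph{arrow} if $e_i(J/J^2)_qe_j\neq0$. There are finitely many arrows, and each has $q\geqslant1$. The algebra $A$ is generated by $A_0=\bigoplus_ie_iA_0e_i$ together with the spaces $e_iA_qe_j$ indexed by arrows. The next lemma comes from the familiar symmetry of the resolutions over an AS-regular algebra; compare \cite[Proposition 3.1]{SZ}.

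\begin{lemma}\label{arrows}
If $A$ is AS-regular and $(i,j,q)$ is an arrow, then so is $$(\sigma(i),\ \sigma(j),\ q+\ell_i-\ell_j).$$
\end{lemma}

\begin{proof}
Put $b_m(i,j,q)=\dim_k\Tor^A_m(S'_i,S_j)_q$, so that the arrows are the triples with $b_1\neq0$. Since $S_i$ has finite projective dimension, \eqref{parameters} gives the first isomorphism in
$$\Tor^A_m(S'_{\sigma(i)},S_j)(\ell_i)\cong\gExt_A^{d-m}(S_i,S_j)\cong\D\big(\Tor^A_{d-m}(S'_j,S_i)\big).$$
The second comes from $S_j\cong\D(S'_j)$. Thus $b_m(\sigma(i),j,q)=b_{d-m}(j,i,\ell_i-q)$. Using this twice,
$$b_1(\sigma(i),\sigma(j),q+\ell_i-\ell_j)=b_{d-1}(\sigma(j),i,\ell_j-q)=b_1(i,j,q).$$
The lemma follows.
\end{proof}

\begin{proposition}\label{formula}
Let $A$ be ring-indecomposable and AS-regular, with $\ell=\ell^A_{av}\in\mathbb{Z}$. Put
$$s_i(t)=\sum_{u=0}^{t-1}(\ell_{\sigma^u(i)}-\ell)\quad(t\geqslant0),\qquad p_i=\min_{t\geqslant0}s_i(t).$$
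Then the minima exist, $B$ is $\mathbb{N}$-graded with $B_0=A_0$, and $\ell^B_i=\ell$ for all $i$.
\end{proposition}

\begin{proof}
If $(i,j,q)$ is an arrow, then by Lemma \ref{arrows} so is
\begin{equation}\label{iterate}
(\sigma^t(i),\ \sigma^t(j),\ q+s_i(t)-s_j(t))\qquad\text{for all }t\geqslant0.
\end{equation}
Let $N$ be the order of $\sigma$, so that $s_i(t+N)=s_i(t)+s_i(N)$. Since there are finitely many arrows, \eqref{iterate} forces $s_i(N)=s_j(N)$. The arrows connect all the indices because $A$ is ring-indecomposable, so $s_i(N)$ does not depend on $i$. But $\sum_is_i(N)=N\sum_i(\ell_i-\ell)=0$. Hence each $s_i$ is periodic, and $p_i$ exists.

For an arrow $(i,j,q)$, \eqref{iterate} gives $q+s_i(t)\geqslant1+s_j(t)$ for all $t$. Taking minima, $q+p_i-p_j\geqslant1$. So the generators indexed by arrows have positive degree in $B$. Therefore $B$ is $\mathbb{N}$-graded and $B_0=A_0$.

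Finally, take minima in $s_i(t+1)=\ell_i-\ell+s_{\sigma(i)}(t)$. By periodicity, $p_i=\ell_i-\ell+p_{\sigma(i)}$, and \eqref{shift} gives $\ell_i^B=\ell$.
\end{proof}

We obtain \cite[Theorem 1.16]{WY1}, again under weaker hypotheses.

\begin{theorem}\label{average}
Suppose that $A$ is basic, ring-indecomposable and satisfies the left Auslander-Buchsbaum formula. Let $d=\depth A$. The following are equivalent.
\begin{itemize}
\item[(1)] $A$ is AS-regular of dimension $d$ and $\ell^A_{av}\in\mathbb{Z}$.
\item[(2)] For some $p\in\mathbb{Z}^n$, $B$ is an $\mathbb{N}$-graded CM-algebra of dimension $d$, $B_0$ is semisimple and $\ASreg(B)=0$.
\item[(3)] For some $p\in\mathbb{Z}^n$, $B$ is $\mathbb{N}$-graded, $B_0$ is semisimple and $\ASreg(B)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) Choose $p$ as in Proposition \ref{formula} and apply Theorem \ref{main} to $B$.

(2) $\Rightarrow$ (3) This is trivial.

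(3) $\Rightarrow$ (1) We have $\depth Be_j=\depth Ae_j=d$ for all $j$, and $d<\infty$ by Proposition \ref{injective} for $B$. By Theorem \ref{main}, $B$ is AS-regular of dimension $d$, with all parameters equal to some integer $\ell$. Hence $A$ is AS-regular of dimension $d$. Summing \eqref{shift} over $i$ gives $\ell^A_{av}=\ell$.
\end{proof}

\end{document}
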